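\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\rev}{\texttt{r}}
\newcommand{\Rev}{\mathrm{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\gr}{\hat{\tau}_H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Generalization Bounds from Split-Sample Growth,\\ with Applications to Learning Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Syrgkanis's split-sample growth rate $\gr(2m)$ is the largest number of hypotheses that empirical risk minimization (ERM) can return on the halves of a sample of size $2m$. The known error bounds in terms of this quantity are of order $\sqrt{\log\gr(2m)/m}$. We prove that, with probability $1-\delta$, the error of ERM is
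\[
O\bigg(\frac{1}{\sqrt m}\sum_{j=0}^{\lfloor\log_4 m\rfloor}\frac{\log(2\gr(2m_j))}{\sqrt{m_j}}+\sqrt{\frac{\log(1/\delta)}{m}}\bigg),\qquad m_j=\lfloor m/4^j\rfloor .
\]
For polynomial growth this removes the factor $\sqrt{\log m}$. For $\log\gr(2k)=O(k^\alpha)$ it improves the exponent of the rate from $(1-\alpha)/2$ to $\min\{1/2,1-\alpha\}$. We give a matching lower bound for every regular growth profile. The proof compares ERM with itself at a smaller sample size, through a Gaussian approximation whose error is at most a constant times a mutual information. For several auction classes, counting ERM outputs then gives sample complexity $O(1/\epsilon^2)$ with no logarithm in $1/\epsilon$.
\end{abstract}

\section{Introduction}

A seller who does not know the distribution $D$ of the bidders' values must choose an auction from data. She sees a sample $S$ of $m$ independent valuation profiles drawn from $D$ and selects an auction $h_S$ from a class $H$. Write $\rev(h,z)\in[0,1]$ for the revenue of auction $h$ on profile $z$, and put
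\begin{equation}
\Rev_D(h)=\E_{z\sim D}[\rev(h,z)],\qquad \Rev^*=\sup_{h\in H}\Rev_D(h),\qquad \Delta(h)=\Rev^*-\Rev_D(h).
\end{equation}
Following \cite{Syr17}, we call $\Delta(h_S)$ the \emph{generalization error}.

\begin{defn}[Sample Complexity]
The sample complexity $m_H(\epsilon,\delta)$ of a rule $S\mapsto h_S$ is the least sample size from which on $\Pr[\Delta(h_S)>\epsilon]\le\delta$ holds for every $D$.
\end{defn}

The natural rule, ERM, maximizes revenue on the sample. Syrgkanis \cite{Syr17} analyzed it by counting. If ERM has at most $\gr(2m)$ distinct outputs on the halves of any sample of size $2m$, then
\begin{equation}\label{eq:old}
\E[\Delta(h_S)]=O\Big(\sqrt{\log\gr(2m)/m}\Big).
\end{equation}
No better bound can be stated in terms of $\gr(2m)$ alone, since a class of $N\le 2^m$ hypotheses can force an error of order $\sqrt{\log N/m}$. But a counting argument typically bounds $\gr(2k)$ for every $k$. We show that the values at smaller sample sizes give a better rate, and that the rate we obtain is optimal. The table lists some cases of Theorems~\ref{thm:main} and~\ref{thm:lower}, up to constant factors.

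\begin{center}
\begin{tabular}{lll}
\toprule
Bound on $\log\gr(2k)$ for all $k$ & Rate from \eqref{eq:old} & Optimal rate, proved here\\
\midrule
$d\log(2+k/d)$, \ $1\le d\le m$ & $\sqrt{d\log(2+m/d)/m}$ & $\sqrt{d/m}$\\
$k^\alpha$, \ $0<\alpha<1/2$ & $m^{-(1-\alpha)/2}$ & $m^{-1/2}$\\
$k^{1/2}$ & $m^{-1/4}$ & $m^{-1/2}\log m$\\
$k^\alpha$, \ $1/2<\alpha<1$ & $m^{-(1-\alpha)/2}$ & $m^{-(1-\alpha)}$\\
\bottomrule
\end{tabular}
\end{center}

The upper bounds hold for arbitrary bounded rewards and arbitrary tie-breaking. They need neither uniform convergence nor stability.

\paragraph{Related work.}
The high probability bound of \cite{Syr17} loses a factor $1/\delta$. That loss is known to be avoidable. Symmetrization for data-dependent classes \cite{Gat01,CEHS02,HW02}, in the form given by Foster et al.\ \cite[Theorem 1]{FGK19}, yields $O(\sqrt{(\log\gr(2m)+\log(2/\delta))/m})$. To our knowledge this is the best previous guarantee in terms of split-sample growth. Steinke and Zakynthinou \cite{SZ20} replace $\log\gr(2m)$ in \eqref{eq:old} by a conditional mutual information, and our bound in expectation extends to their measure. Given the growth profiles in the table, all of these results yield its middle column.

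The logarithm in the first row has been studied for sample compression schemes of size $d$. Hanneke and Kontorovich proved that it is necessary for general agnostic schemes \cite{HK19} and removable for stable ones \cite{HK21}. We remove it for every scheme that returns an empirical optimum of a fixed class, whether or not the scheme is stable. Work on learning auctions \cite{CR14,MR15,MR16,GHZ19} is discussed in Section~\ref{sec:auctions}.

Our Gaussian approximation starts from a familiar method: smooth the maximum by a log-sum-exp and replace the summands gradually \cite{Tal02,Cha05,Sha24}. For the expected maximum of $N$ sums of $m$ bounded terms, the errors in those papers grow as a power of $m$. The Rademacher bound of \cite{Tal02}, for example, is $O(m^{1/4}\log^{3/4}N)$. Chernozhukov et al.\ \cite{CCKK26} recently obtained approximations over rectangles, with degenerate covariance allowed, that are sharp up to a logarithmic factor. We need an error with no factor depending on $m$, and with a mutual information in place of $\log N$. We obtain it for a functional in which the law of the selected index is prescribed. This device goes back to Fernique and is central in Liu's work \cite{Liu25}; its penalized form is an entropic optimal transport value. Telescoping over geometric sample sizes is used for a different purpose in \cite{HM26}.

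\section{Generalization Error via Growth at All Sample Sizes}

Let $H$ be any hypothesis space, $Z$ any data space and $\rev:H\times Z\to[0,1]$ a reward. Samples are multisets, so points may repeat. For $S=\{z_1,\dots,z_m\}$ let $\Rev_S(h)=\frac1m\sum_i\rev(h,z_i)$. An \emph{ERM rule} assigns to every finite sample $S$ a maximizer $h_S\in H$ of $\Rev_S$. We fix such a rule and assume that $\rev(h,\cdot)$ and $(S,z)\mapsto\rev(h_S,z)$ are measurable. Logarithms are natural.

\begin{defn}[Split-Sample Growth Rate \cite{Syr17}]
For an integer $k\ge1$,
\begin{equation}
\gr(2k)=\sup_{|U|=2k}\big|\{h_T:\ T\subset U,\ |T|=k\}\big| .
\end{equation}
\end{defn}

Note that $\gr(2k)\le4^k$. Our bound involves the following quantity.

\begin{defn}[Split-Sample Growth Sum]
With $m_j=\lfloor m/4^j\rfloor$, let
\begin{equation}
\Lambda_H(m)=\sum_{j=0}^{\lfloor\log_4m\rfloor}\frac{\log(2\gr(2m_j))}{\sqrt{m_j}} .
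\end{equation}
\end{defn}

The plan is as follows. If sampling noise were exactly Gaussian, the overfitting $\E[\Rev_S(h_S)]-\Rev^*$, multiplied by $\sqrt m$, could not increase with $m$. We show that for the actual noise it increases by at most $O(\log(2\gr(2m))/\sqrt m)$ between sample sizes $m/4$ and $m$. Lemmas~\ref{lem:taylor} and~\ref{lem:compare} pass to the Gaussian and back, and Lemma~\ref{lem:count} brings in the growth rate.

For probability vectors, let $\Ent$ denote entropy, $\KL$ relative entropy, and $\He(p,q)=\sum_h(\sqrt{p_h}-\sqrt{q_h})^2$. We use the following standard facts.
\begin{itemize}
\item $\He(p,q)\le\KL(p\|q)$ and $\He(p,q)\le2\He(p,\rho)+2\He(\rho,q)$.
\item The Gibbs variational formula: for $\lambda>0$ and $p$ with positive entries,
\begin{equation}\label{eq:gibbs}
\inf_{y}\Big\{\lambda\log\sum_hp_he^{y_h/\lambda}-\ip qy\Big\}=-\lambda\KL(q\|p).
\end{equation}
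\item Pr\'ekopa's theorem \cite{Pre73}: integrating out some variables of a log-concave function gives a log-concave function.
\item The bounded differences inequality \cite{McD89}: if changing one point of $S\sim D^m$ changes $\Phi(S)$ by at most $1$, then $\E e^{s(\Phi-\E\Phi)}\le e^{s^2m/8}$ for all real $s$. By Jensen's inequality, every event $\Ev$ of probability at least $\delta$ then satisfies
\begin{equation}\label{eq:mcd}
\big|\E[\Phi\mid\Ev]-\E\Phi\big|\le\sqrt{m\log(1/\delta)/2}.
\end{equation}
\end{itemize}

\begin{defn}[Penalized Selection Value]
Let $Y$ be an integrable centered random vector in $\Real^N$, let $\pi$ be a probability vector with positive entries, and let $\lambda\ge0$. Define
\begin{equation}
\Gamma_\lambda(\pi,Y)=\sup_q\ \E\big[\ip qY-\lambda\KL(q\|\pi)\big],
\end{equation}
where $q$ ranges over random probability vectors, jointly distributed with $Y$, with $\E q=\pi$.
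\end{defn}

One may think of $q$ as the conditional law, given $Y$, of an index whose marginal law is $\pi$. The term $\E\KL(q\|\pi)=\Ent(\pi)-\E\Ent(q)$ is then the mutual information between the index and $Y$. By Jensen's inequality it suffices to consider $q$ that are functions of $Y$. Clearly $\Gamma_\lambda$ is nonincreasing in $\lambda$, and $\Gamma_{c\lambda}(\pi,cY)=c\,\Gamma_\lambda(\pi,Y)$ for $c>0$.

For $\lambda>0$ put $f(x)=\lambda\log\sum_he^{x_h/\lambda}$. Then
\begin{equation}\label{eq:dual}
\Gamma_\lambda(\pi,Y)+\lambda\Ent(\pi)=\min_{x\in\Real^N}\big\{\E f(x+Y)-\ip\pi x\big\}.
\end{equation}
Indeed, $\ip qy+\lambda\Ent(q)\le f(y)$, with equality at $q=\nabla f(y)$, and this gives ``$\le$''. The objective on the right is unchanged when a constant is added to all coordinates of $x$, and it is at least $\max_hx_h-\ip\pi x$. Hence it has a minimizer $x$. At this point $q=\nabla f(x+Y)$ has mean $\pi$, which gives equality.

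For the next two lemmas, let $X,X_1,X_2,\dots$ be i.i.d., centered and finitely supported in $[-1,1]^N$. Put $Y_m=X_1+\dots+X_m$, and let $G_t$ be a centered Gaussian vector with covariance $t\,\E[XX^\top]$. Fix $\lambda\ge15$ and define
\[
F_t(x)=\E f(x+G_t),\qquad p_t(x)=\nabla F_t(x).
\]
Each $p_t(x)$ is a probability vector with positive entries. The first lemma bounds the Taylor remainder of $F_t$ by the distance that this vector moves.

\begin{lemma}\label{lem:taylor}
For all $t\ge0$, $x\in\Real^N$ and $v\in[-1,1]^N$,
\[
\Big|F_t(x+v)-F_t(x)-\ip{p_t(x)}v-\tfrac12v^\top\nabla^2F_t(x)v\Big|\le3\,\He\big(p_t(x),p_t(x+v)\big).
\]
\end{lemma}

\begin{proof}
Let $g(\theta)=F_t(x+\theta v)$, $P(\theta)=p_t(x+\theta v)$ and $u_h=\log P_h$. The function $\partial_hf(y)=\exp((y_h-f(y))/\lambda)$ is log-concave. Writing $G_t$ as a linear image of a standard Gaussian vector, we get $u_h''\le0$ from Pr\'ekopa's theorem. The logarithmic derivative of $\partial_hf$ in direction $v$ lies in $[-2/\lambda,2/\lambda]$, and averaging preserves this, so $|u_h'|\le2/\lambda$.

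Since $\sum_hP_h=1$, we have $\sum_hP_hu_h'=0$ and $\sum_hP_h(u_h')^2=\sum_hP_h(-u_h'')$. For $\theta\in[0,1]$ it follows that
\[
|g'''(\theta)|=\Big|\sum_hv_hP_h\big((u_h')^2+u_h''\big)\Big|\le2\sum_hP_h(\theta)(-u_h''(\theta))\le2e^{2/\lambda}\sum_hP_h(0)(-u_h''(\theta)).
\]
Put $s_h=u_h(1)-u_h(0)$. The remainder in the statement equals $|\int_0^1\frac{(1-\theta)^2}2g'''(\theta)\,d\theta|$, so it is at most
\begin{align*}
e^{2/\lambda}\sum_hP_h(0)\int_0^1(1-\theta)(-u_h''(\theta))\,d\theta
&=e^{2/\lambda}\sum_hP_h(0)\big(u_h'(0)-s_h\big)\\
&=e^{2/\lambda}\sum_hP_h(0)\big(e^{s_h}-1-s_h\big).
\end{align*}
The last step uses $\sum_hP_h(0)u_h'(0)=0=\sum_hP_h(0)(e^{s_h}-1)$. For real $s$ we have $e^s-1-s\le\frac12s^2e^{|s|}$ and $(e^{s/2}-1)^2\ge\frac14s^2e^{-|s|}$. As $|s_h|\le2/\lambda$, the remainder is at most $2e^{6/\lambda}\He(P(0),P(1))$. Finally, $2e^{6/15}<3$.
\end{proof}

Along a martingale of probability vectors, these errors add up to at most a constant times the total loss of entropy. They can therefore be paid for by a constant change in $\lambda$.

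\begin{lemma}\label{lem:compare}
For every $m\ge1$, every $\pi$ with positive entries and every $\lambda\ge15$,
\begin{equation}\label{eq:compare}
\Gamma_{\lambda+13}(\pi,Y_m)-\tfrac12\ \le\ \Gamma_\lambda(\pi,G_m)\ \le\ \Gamma_0(\pi,Y_m)+\tfrac12 .
\end{equation}
Consequently, for $1\le k\le m$ and $c=\sqrt{m/k}$,
\begin{equation}\label{eq:rescale}
\Gamma_{28c}(\pi,Y_m)\le c\,\big(\Gamma_0(\pi,Y_k)+1\big).
\end{equation}
\end{lemma}

\begin{proof}
We first work with a sum that has a random number of terms. Take an integer $n\ge2m$ and put $\gamma=m/n$. Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d., each equal to a copy of $X$ with probability $\gamma$ and to $0$ otherwise. Let $T=\sum_j\xi_j$. In this proof, $O(\cdot)$ hides constants that may depend on $N,\lambda,m$ and the law of $X$, and on nothing else. At the end we let $n\to\infty$.

\emph{Step 1: one increment.} The fourth derivatives of $f$ are bounded, hence so are those of $F_t$, uniformly in $t$. Therefore
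\begin{align*}
F_{t+\gamma}(x)&=F_t(x)+\tfrac\gamma2\E[X^\top\nabla^2F_t(x)X]+O(\gamma^2),\\
\E F_t(x+\xi)&=F_t(x)+\gamma\,\E\big[F_t(x+X)-F_t(x)-\ip{p_t(x)}X\big].
\end{align*}
By Lemma~\ref{lem:taylor}, these differ by at most $3\gamma\,\E\He(p_t(x),p_t(x+X))+O(\gamma^2)$. Using the approximate triangle inequality for $\He$ and $\gamma\le1-\gamma$, we get, for every probability vector $\rho$,
\begin{equation}\label{eq:step}
\big|\E F_t(x+\xi)-F_{t+\gamma}(x)\big|\le6\,\E\He\big(p_t(x+\xi),\rho\big)+O(\gamma^2).
\end{equation}

\emph{Step 2: a telescoping identity.} For a probability vector $q$ let $W_t(q)=\inf_y\{F_t(y)-\ip qy\}$, which is finite because $F_t\ge f$. We have $W_0=\lambda\Ent$, and $W_m(\pi)=\Gamma_\lambda(\pi,G_m)+\lambda\Ent(\pi)$ by \eqref{eq:dual}. The identity $f(y+u)-f(y)=\lambda\log\sum_h\partial_hf(y)e^{u_h/\lambda}$ and Jensen's inequality give
\[
F_t(y+u)\le F_t(y)+\lambda\log\sum_hp_t(y)_he^{u_h/\lambda}.
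\]
Subtract $\ip q{y+u}$ and minimize over $u$ using \eqref{eq:gibbs}. This yields
\begin{equation}\label{eq:strong}
W_t(q)\le F_t(y)-\ip qy-\lambda\KL(q\|p_t(y))\qquad\text{for all }y.
\end{equation}
Equality holds when $q=p_t(y)$, by convexity of $F_t$.

Let $q_0=\pi,q_1,\dots,q_n$ be any martingale of probability vectors for the filtration generated by $\xi_1,\dots,\xi_n$. Put $t_j=m-j\gamma$ and
\[
B_j=\ip{q_j}{\xi_j}+W_{t_j}(q_j)-W_{t_{j-1}}(q_{j-1}).
\]
Since $\E\ip{q_j}{\xi_j}=\E\ip{q_n}{\xi_j}$ and $\E\KL(q_j\|q_{j-1})=\E[\Ent(q_{j-1})-\Ent(q_j)]$,
\begin{equation}\label{eq:tele}
\begin{aligned}
\sum_j\E B_j&=\E\big[\ip{q_n}T-\lambda\KL(q_n\|\pi)\big]-\Gamma_\lambda(\pi,G_m),\\
\sum_j\E\KL(q_j\|q_{j-1})&=\E\KL(q_n\|\pi).
\end{aligned}
\end{equation}
In the next two steps, $\E_j$ denotes expectation given $\xi_1,\dots,\xi_{j-1}$, and we abbreviate $t=t_j$ and $\rho=q_{j-1}$.

\emph{Step 3: from $T$ to the Gaussian.} Let $q_n$ be any probability vector that is a function of $T$ and has mean $\pi$. Let $(q_j)$ be its Doob martingale. Fix $x$ and write $P=p_t(x+\xi_j)$. By \eqref{eq:strong} at $y=x+\xi_j$, and then \eqref{eq:step},
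\begin{align*}
\E_j[\ip{q_j}{\xi_j}+W_t(q_j)]
&\le\E_jF_t(x+\xi_j)-\ip\rho x-\lambda\E_j\KL(q_j\|P)\\
&\le F_{t+\gamma}(x)-\ip\rho x+\E_j\big[6\He(P,\rho)-\lambda\KL(q_j\|P)\big]+O(\gamma^2)\\
&\le F_{t+\gamma}(x)-\ip\rho x+12\,\E_j\KL(q_j\|\rho)+O(\gamma^2).
\end{align*}
The last line uses $\He(P,\rho)\le2\KL(q_j\|P)+2\KL(q_j\|\rho)$ and $\lambda\ge12$. Taking the infimum over $x$ gives $\E_jB_j\le12\,\E_j\KL(q_j\|\rho)+O(\gamma^2)$. By \eqref{eq:tele},
\begin{equation}\label{eq:up}
\Gamma_{\lambda+12}(\pi,T)\le\Gamma_\lambda(\pi,G_m)+O(\gamma).
\end{equation}

\emph{Step 4: from the Gaussian to $T$.} Now we construct the martingale. Suppose that $\rho=q_{j-1}$ has positive entries. Choose $x$ to minimize $\E F_t(x+\xi)-\ip\rho x$; a minimizer exists as in \eqref{eq:dual}. Set $q_j=p_t(x+\xi_j)$. This vector has positive entries, and the first-order condition for $x$ says that $\E_jq_j=\rho$. By the equality case of \eqref{eq:strong}, and then \eqref{eq:step},
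\[
\E_j[\ip{q_j}{\xi_j}+W_t(q_j)]=\E_jF_t(x+\xi_j)-\ip\rho x\ge W_{t+\gamma}(\rho)-6\,\E_j\KL(q_j\|\rho)-O(\gamma^2).
\]
By \eqref{eq:tele},
\begin{equation}\label{eq:down}
\Gamma_\lambda(\pi,G_m)\le\Gamma_{\lambda-6}(\pi,T)+O(\gamma)\le\Gamma_1(\pi,T)+O(\gamma).
\end{equation}

\emph{Step 5: fixing the number of terms.} Realize $T$ as $Y_K$, where $K\sim\mathrm{Bin}(n,\gamma)$ is independent of the $X_i$. Then $\E(K-m)^2\le m$. By \eqref{eq:gibbs}, Jensen's inequality and Hoeffding's lemma, every random probability vector $q$, whatever its mean, satisfies
\begin{equation}\label{eq:dv}
\E\big[\ip q{\eta Y_l}-\KL(q\|\pi)\big]\le\log\sum_h\pi_h\E e^{\eta Y_{l,h}}\le\eta^2l/2\qquad(\eta\in\Real,\ l\ge0).
\end{equation}

Let $q$ be a function of $Y_m$ with mean $\pi$. By exchangeability, $\E[Y_K\mid Y_m]=(1-\eta)Y_m$ with $\eta=\E(m-K)_+/m\le m^{-1/2}$. Thus $\E\ip q{Y_m}=\E\ip q{Y_K}+\E\ip q{\eta Y_m}$, and \eqref{eq:dv} gives
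\[
\Gamma_{\lambda+13}(\pi,Y_m)\le\Gamma_{\lambda+12}(\pi,T)+\tfrac12 .
\]
Next let $q$ be a function of $Y_K$ with mean $\pi$. We have $\E[Y_m\mid K,Y_K]=(1-\zeta)Y_K$ with $\zeta=(K-m)_+/\max\{K,m\}$. Thus $\E\ip q{Y_K}=\E\ip q{Y_m}+\E\ip q{\zeta Y_K}$. Applying \eqref{eq:dv} conditionally on $K$, and using $\zeta^2K\le(K-m)^2/m$, gives
\[
\Gamma_1(\pi,T)\le\Gamma_0(\pi,Y_m)+\tfrac12 .
\]
Combine these two bounds with \eqref{eq:up} and \eqref{eq:down} and let $n\to\infty$. This proves \eqref{eq:compare}.

Finally, $G_m$ has the law of $cG_k$ and $28c\ge15c+13$. Hence
\[
\Gamma_{28c}(\pi,Y_m)\le\Gamma_{15c}(\pi,G_m)+\tfrac12=c\,\Gamma_{15}(\pi,G_k)+\tfrac12\le c\,\Gamma_0(\pi,Y_k)+c.\qedhere
\]
\end{proof}

The lemma has a consequence of independent interest. For $a\in\Real^N$ we have $\E\max_h(a_h+Y_h)=\sup_\pi\{\ip\pi a+\Gamma_0(\pi,Y)\}$, and $0\le\Gamma_0-\Gamma_\lambda\le\lambda\log N$. So, for every $m$ and with no condition on the covariance,
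\[
\big|\E\max_h(a_h+Y_{m,h})-\E\max_h(a_h+G_{m,h})\big|\le28\log N+\tfrac12 .
\]

We now return to ERM. The growth rate does not bound the mutual information between $h_S$ and $S$: a posted price, for example, can reveal a sample point exactly. The next lemma shows that the information becomes small once a few points are resampled.

\begin{lemma}\label{lem:count}
Let $D$ have finite support, let $S\sim D^m$, and let $\Ev$ be an event determined by $S$, with probability at least $\delta>0$. Let $\pi$ be the law of $h_S$ given $\Ev$. Let $Y_m=Y(S)$ be the vector with coordinates $m(\Rev_S(h)-\Rev_D(h))$, indexed by the support of $\pi$. Put $\ell=\log(\gr(2m)/\delta)$. Then for every $\lambda>0$,
\[
m\,\E[\Rev_S(h_S)-\Rev_D(h_S)\mid\Ev]\le\Gamma_\lambda(\pi,Y_m)+(16\lambda+8)\ell+\sqrt{m\log(1/\delta)/2}.
\]
\end{lemma}

\begin{proof}
Write $\E_\Ev$ for expectation given $\Ev$. Let $\rho_i=\rho_i(\cdot\mid h,z_{<i})$ be the density, with respect to $D$, of the law of $z_i$ given $\Ev$, $h_S=h$ and $z_{<i}=(z_1,\dots,z_{i-1})$. Set $\rho_i=1$ if this condition has probability zero. Define
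\[
V_i=\int\frac{(\rho_i-1)^2}{\rho_i+1}\,dD,\qquad\phi_i=\frac{\rho_i-1}{2(\rho_i+1)} .
\]
We first show that, with $V_i$ evaluated at $(h_S,z_{<i})$,
\begin{equation}\label{eq:tri}
\sum_i\E_\Ev V_i\le4\ell .
\end{equation}
Draw an independent sample $S'=(z_1',\dots,z_m')$. For $h\in H$ put
\[
b_i(h)=\phi_i(z_i\mid h,z_{<i})-\phi_i(z_i'\mid h,z_{<i}),\qquad M(h)=\exp\sum_i\big(b_i(h)-\tfrac12b_i(h)^2\big).
\]
Condition on the unordered pairs $\{z_i,z_i'\}$, and not on $\Ev$. The orders within the pairs are independent fair coins. Given the first $i-1$ coins, $b_i(h)$ is a symmetric sign times a constant. Since $\cosh b\le e^{b^2/2}$, the conditional mean of $M(h)$ is at most $1$ for each fixed $h$. The pairs determine a set of at most $\gr(2m)$ hypotheses that contains $h_S$. Hence $\E M(h_S)\le\gr(2m)$, and Jensen's inequality gives
\begin{equation}\label{eq:onlyuse}
\E_\Ev\log M(h_S)\le\ell .
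\end{equation}
Given $\Ev$, $h_S$ and $z_{<i}$, the points $z_i$ and $z_i'$ have densities $\rho_i$ and $1$. Since $\frac12(a-b)^2\le a^2+b^2$, the $i$th term of $\log M(h_S)$ has conditional mean at least
\[
\int\big[\phi_i(\rho_i-1)-\phi_i^2(\rho_i+1)\big]dD=V_i/4 .
\]
This proves \eqref{eq:tri}.

From now on we work conditionally on $\Ev$. Form a sample $\tilde S$ using fresh randomness for each $i$: keep $\tilde z_i=z_i$ with probability $\min\{1,3/\rho_i(z_i)\}$, and otherwise draw $\tilde z_i$ from $D$. Given $h_S$ and $z_{<i}$, the probability of a redraw is $\kappa_i=\int(\rho_i-3)_+\,dD$. We have $\kappa_i\le V_i$, because $(\rho-3)(\rho+1)\le(\rho-1)^2$. Each redraw moves each coordinate of $Y$ by at most $1$, so
\begin{equation}\label{eq:ham}
\E_\Ev\|Y(S)-Y(\tilde S)\|_\infty\le4\ell .
\end{equation}
Given $h_S$, $z_{<i}$ and $\tilde z_{<i}$, the density of $\tilde z_i$ is $\min\{\rho_i,3\}+\kappa_i$. Its relative entropy with respect to $D$ is at most its $\chi^2$-divergence, which equals
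\[
\mathrm{Var}_D(\min\{\rho_i,3\})\le\int(\min\{\rho_i,3\}-1)^2\,dD\le4V_i .
\]
Let $q$ be the conditional law of $h_S$ given $\tilde S$, so that $\E_\Ev q=\pi$. By the chain rule and convexity of relative entropy, the mutual information between $h_S$ and $\tilde S$ satisfies
\begin{equation}\label{eq:info}
\E_\Ev\KL(q\|\pi)\le\E_\Ev\KL\big(\mathrm{Law}(\tilde S\mid h_S,\Ev)\,\big\|\,D^m\big)\le4\sum_i\E_\Ev V_i\le16\ell .
\end{equation}

Let $x$ attain the minimum in \eqref{eq:dual} for the unconditional law of $Y_m$. Since $f$ is $1$-Lipschitz for $\|\cdot\|_\infty$, the bounds \eqref{eq:ham} and \eqref{eq:info} give
\begin{align*}
\E_\Ev Y(S)_{h_S}&\le\E_\Ev\ip q{Y(\tilde S)}+4\ell\\
&\le\E_\Ev f(x+Y(\tilde S))-\ip\pi x-\lambda\E_\Ev\Ent(q)+4\ell\\
&\le\E_\Ev f(x+Y(S))-\ip\pi x-\lambda\Ent(\pi)+(16\lambda+8)\ell .
\end{align*}
To finish, apply \eqref{eq:mcd} to $\Phi(S)=f(x+Y(S))$ and use \eqref{eq:dual}.
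\end{proof}

So far we have not used the optimality of $h_S$. It enters now, because ERM on a smaller sample does at least as well there as any other way of selecting a hypothesis.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a universal constant $C$ such that, for every hypothesis space $H$, ERM rule, distribution $D$ and sample size $m$,
\begin{equation}\label{eq:mainexp}
\E_S[\Rev_D(h_S)]\ge\sup_{h\in H}\Rev_D(h)-\frac{C\Lambda_H(m)}{\sqrt m}.
\end{equation}
Moreover, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:mainhp}
\Rev_D(h_S)\ge\sup_{h\in H}\Rev_D(h)-C\,\frac{\Lambda_H(m)+\sqrt{\log(1/\delta)}}{\sqrt m}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $D$ has finite support. For $T\sim D^k$ define
\[
a(k)=\sqrt k\,\big(\E[\Rev_T(h_T)]-\Rev^*\big).
\]
Since $\E[\Rev_T(h_T)]\ge\Rev_D(h)$ for every $h$, we have $0\le a(k)\le\sqrt k$.

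The theorem is trivial for $m\le3$. Let $m\ge4$, $k=\lfloor m/4\rfloor$ and $c=\sqrt{m/k}\in[2,\sqrt7]$. Take $\Ev,\delta,\pi,\ell$ as in Lemma~\ref{lem:count}. Every $h\in H$ satisfies
\[
\Rev_T(h)-\Rev_D(h)\le\Rev_T(h_T)-\Rev^*+\Delta(h).
\]
Averaging over any random $q$ with mean $\pi$ gives
\[
\Gamma_0(\pi,Y_k)\le\sqrt k\,a(k)+k\,\E[\Delta(h_S)\mid\Ev].
\]
Apply Lemma~\ref{lem:count} with $\lambda=28c$, and then \eqref{eq:rescale} with $X=(\rev(h,z)-\Rev_D(h))_h$. We obtain
\[
m\,\E[\Rev_S(h_S)-\Rev^*+\Delta(h_S)\mid\Ev]\le\sqrt m\,a(k)+\sqrt{mk}\,\E[\Delta(h_S)\mid\Ev]+c(1+456\ell)+\sqrt{\tfrac m2\log\tfrac1\delta}.
\]
Now use $\sqrt{mk}\le m/2$ and divide by $\sqrt m$. With $C_0=456\sqrt7$,
\begin{equation}\label{eq:key}
\sqrt m\;\E\big[\Rev_S(h_S)-\Rev^*+\tfrac12\Delta(h_S)\,\big|\,\Ev\big]\le a(k)+C_0\frac{\log(2\gr(2m)/\delta)}{\sqrt m}+\sqrt{\tfrac12\log\tfrac1\delta}.
\end{equation}
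For the sure event and $\delta=1$, this reads
\[
a(m)+\frac{\sqrt m}2\,\E[\Delta(h_S)]\le a(\lfloor m/4\rfloor)+C_0\frac{\log(2\gr(2m))}{\sqrt m}.
\]
The bound $a(m)\le C_0\Lambda_H(m)$ is clear for $m\le3$, so by induction it holds for all $m$. The right side of the last display is therefore at most $C_0\Lambda_H(m)$. Since $a(m)\ge0$, this proves \eqref{eq:mainexp}.

For \eqref{eq:mainhp} we may assume that $\log(1/\delta)\le m$. Suppose that $\Ev=\{\Delta(h_S)>u\}$ has probability at least $\delta$. For every fixed $h$, optimality of $h_S$ and \eqref{eq:mcd} give
\[
\E[\Rev_S(h_S)\mid\Ev]\ge\E[\Rev_S(h)\mid\Ev]\ge\Rev_D(h)-\sqrt{\log(1/\delta)/(2m)} .
\]
Take the supremum over $h$ and substitute in \eqref{eq:key}. We get
\[
\tfrac12u\sqrt m<C_0\Lambda_H(m)+(C_0+\sqrt2)\sqrt{\log(1/\delta)}.
\]
This proves \eqref{eq:mainhp} with $C=2(C_0+\sqrt2)$.

Now let $D$ be arbitrary. Let $D_n$ be the empirical distribution of $n$ independent draws from $D$, and draw $S\sim D_n^m$ by choosing $m$ uniform indices. Conditionally on $D_n$, both bounds hold with $D_n$ in place of $D$. As $n\to\infty$, the indices are distinct with probability tending to $1$. Given distinct indices, $S$ has law $D^m$ and is independent of the other $n-m$ draws. So for each fixed $h$, Chebyshev's inequality shows that the bounded variable $\Rev_{D_n}(h)-\Rev_{D_n}(h_S)$ converges in distribution to $\Rev_D(h)-\Rev_D(h_S)$ with $S\sim D^m$. The bounds on its mean and on its probability of exceeding a given level pass to the limit. Letting $\Rev_D(h)$ increase to $\Rev^*$ completes the proof.
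\end{proof}

To evaluate the bound, note that $m_{j+1}\le m_j/4$ and $\log(2\gr(2k))\le3k$. For any $d\ge1$, the terms of $\Lambda_H(m)$ with $m_j\le d$ therefore add up to $O(\sqrt d)$. If $\log\gr(2k)=O(d\log(2+k/d))$ for all $k\le m$, the other terms add up to $O(\sqrt d\sum_{i\ge0}(i+1)2^{-i})$. In that case, with probability at least $1-\delta$,
\begin{equation}\label{eq:param}
\Delta(h_S)=O\bigg(\sqrt{\frac{d+\log(1/\delta)}m}\bigg).
\end{equation}
In particular, \eqref{eq:param} holds whenever $h_S$ can be reconstructed from at most $d$ points of $S$, since then $\gr(2k)\le\sum_{i\le d}\binom{2k}i$. If $\gr$ is nondecreasing, taking $d=1+\log\gr(2m)$ recovers the earlier bounds up to a constant. The other upper bounds in the table follow by summing $m_j^{\alpha-1/2}$. We have not tried to optimize $C$.

The growth rate was used only in \eqref{eq:onlyuse}. For the sure event, \eqref{eq:gibbs} bounds $\E\log M(h_S)$ by the mutual information between $h_S$ and the coins, given the pairs. This is the conditional mutual information of \cite{SZ20}. So \eqref{eq:mainexp} also holds with each $\log\gr(2m_j)$ replaced by the conditional mutual information of the ERM rule at sample size $m_j$, maximized over distributions.

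The term $\sqrt{\log(1/\delta)/m}$ is needed even for two hypotheses. We next show that the sum over sample sizes is needed too. Call $L:[1,\infty)\to\Real$ an \emph{$\alpha$-regular profile}, for $0<\alpha<1$, if $L$ is nondecreasing, $L(k)/k^\alpha$ is nonincreasing, and $L(k)\ge1+\log k$. Examples are $k^\alpha/\alpha$ and, with $\alpha=1/2$ and $d\ge1$, the function $d(1+\log(1+k/d))$. If $\log\gr(2k)=O(L(k))$, then Theorem~\ref{thm:main} bounds the expected error by $O(\epsilon_L(m))$, where
\[
\epsilon_L(m)=\frac1{\sqrt m}\sum_{j\ge0:\,4^j\le m}2^{-j}\min\{4^j,L(4^j)\}.
\]

\begin{theorem}\label{thm:lower}
For every $\alpha$-regular profile $L$ there are a hypothesis space $H$ and an ERM rule with $\log\gr(2k)\le C_\alpha L(k)$ for all $k$, such that the following holds. For every $m$ and every learning rule $A$ with values in $H$, some distribution $D$ has
\[
\E_S[\Delta(A(S))]\ge c_\alpha\,\epsilon_L(m).
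\]
The positive constants $C_\alpha$ and $c_\alpha$ depend only on $\alpha$.
\end{theorem}

\begin{proof}
\emph{The class.} Let $j_0$ be the least $j\ge0$ with $L(4^j)\le4^j$. Put $n_j=\lfloor L(4^j)\rfloor$ for $j\ge j_0$, and $n_{j_0-1}=0$. \emph{Level} $j\ge j_0$ consists of the $d_j=n_j-n_{j-1}$ integers in $(n_{j-1},n_j]$. The levels partition the positive integers, and $d_{j_0}\ge4^{j_0-1}$ by the choice of $j_0$. Give each $i$ in level $j$ the weight $w_i=b4^{-j}$, where $b=1-4^{\alpha-1}$. By regularity, the total weight of levels $j$ and above is at most
\begin{equation}\label{eq:tail}
b\sum_{l\ge j}L(4^l)4^{-l}\le L(4^j)4^{-j}\le1 .
\end{equation}

The data space consists of a point $\bot$ and the pairs $(i,s)$ with $i\ge1$ and $s\in\{0,1\}$. A hypothesis is a cutoff $J\in\{0,1,\dots,\infty\}$ together with a binary sequence $y$ that vanishes beyond $J$. Its rewards are
\[
\rev((J,y),\bot)=\sum_{i\le J}w_i,\qquad
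\rev((J,y),(i,s))=\begin{cases}\frac12\mathbf 1\{y_i=s\}&\text{if }i\le J,\\ 1&\text{if }i>J.\end{cases}
\]
For each $J$, our ERM rule sets the $y_i$ with $i\le J$ by majority vote, with ties resolved to $0$. It then takes the largest optimal $J$. This exists because the empirical reward is nondecreasing in $J$ beyond the last sampled index.

\emph{The growth rate.} If $2k\le4^{j_0}$, then $L(4^{j_0-1})>4^{j_0-1}$ and regularity give $L(k)\ge k/2$, so the bound $\gr(2k)\le4^k$ suffices. Otherwise let $j_1>j_0$ be the least $j$ with $4^j\ge2k$. Fix $U$ of size $2k$, and consider the outputs $(J,y)$ on its halves.

Either $J=\infty$ or the index $J+1$ occurs in $U$, so $J$ takes at most $2k+1$ values. The levels up to $j_1$ contain at most $L(8k)\le8L(k)$ bits of $y$.

Suppose that $y$ has a one in a level $j>j_1$, so that $J>n_{j-1}$. By \eqref{eq:tail}, lowering the cutoff to $n_{j-1}$ loses at most $L(4^j)4^{-j}$ on each copy of $\bot$. It gains at least $1/2$ on each sample point with index in $(n_{j-1},J]$. By optimality there are at most $s_j=2kL(4^j)4^{-j}$ such points, so $y$ has at most $s_j$ ones in level $j$. For real $0<s\le d$, a set of size at most $d$ has at most $(ed/s)^s$ subsets of size at most $s$. Also $s_j\le2L(k)(k/4^j)^{1-\alpha}$. Therefore
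\[
\log\gr(2k)\le\log(2k+1)+8L(k)+2L(k)\sum_{j>j_1}\Big(\frac k{4^j}\Big)^{1-\alpha}\log\frac{e4^j}{2k}\le C_\alpha L(k).
\]

\emph{The error.} We use Assouad's method. Let $\beta_i=\frac12\min\{1,(mw_i)^{-1/2}\}$. For a binary sequence $\theta$, let $D_\theta$ draw index $i$ with probability $w_i/2$, and then label it $\theta_i$ with probability $(1+\beta_i)/2$. The remaining mass, which is at least $1/2$, goes to $\bot$.

Compare the expected reward of $(J,y)$ with that of $(\infty,\theta)$. An index $i\le J$ loses $w_i\beta_i/4$ if $y_i\ne\theta_i$, and nothing otherwise. An index $i>J$ loses at least
\[
\frac{w_i}2-\frac{w_i}2\Big(1-\frac{1+\beta_i}4\Big)\ge\frac{w_i\beta_i}4 .
\]
Thus $\Delta(J,y)\ge\frac14\sum_iw_i\beta_i\mathbf 1\{y_i\ne\theta_i\}$.

If $\theta$ and $\theta'$ differ only at $i$, then
\[
\KL(D_\theta^m\|D_{\theta'}^m)=\frac{mw_i}2\,\beta_i\log\frac{1+\beta_i}{1-\beta_i}\le2mw_i\beta_i^2\le\frac12 .
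\]
By Pinsker's inequality the total variation distance is at most $1/2$. So if the $\theta_i$ are independent fair bits, any learner has $y_i\ne\theta_i$ with probability at least $1/4$. For some $\theta$, its expected error is then at least
\[
\frac1{16}\sum_iw_i\beta_i\ge\frac b{32}\,\sigma,\qquad\text{where }\ \sigma=\sum_{j\ge j_0}d_j\min\Big\{4^{-j},\frac{2^{-j}}{\sqrt m}\Big\}.
\]
It remains to check that $\epsilon_L(m)\le8\sigma$. If $m<4^{j_0}$, then $\sigma\ge d_{j_0}4^{-j_0}\ge1/4$, while $\epsilon_L(m)\le2$. If $m\ge4^{j_0}$, the terms of $\sqrt m\,\epsilon_L(m)$ with $j<j_0$ add up to at most $2^{j_0}\le4d_{j_0}2^{-j_0}\le4\sigma\sqrt m$. For the other terms we use $L(4^j)\le2\sum_{l=j_0}^jd_l$ and exchange the sums. They also add up to at most $4\sigma\sqrt m$.
\end{proof}

In this class the hypotheses $(\infty,y)$ realize every pattern of rewards $0$ and $1/2$ on the infinite set of points $(i,1)$. Distribution-free uniform convergence therefore fails, and yet Theorem~\ref{thm:main} gives the minimax rate.

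\section{Sample Complexity of Auctions via the Growth Sum}\label{sec:auctions}

We now apply Theorem~\ref{thm:main} to auctions with $n$ bidders, whose values may be correlated. Revenue is scaled to lie in $[0,1]$, and a price may equal $\infty$. The counting idea is that of \cite{Syr17}: raising a price to the nearest sampled value at or above it, or to $\infty$ if there is none, preserves the allocations on the sample and lowers no payment. In each case we use an ERM rule that selects prices of this form.

All the counts below have the form $\gr(2k)\le\binom{2k+s}s^p$ for positive integers $p$ and $s$. With $d=ps\log(ep)$,
\[
\log\binom{2k+s}s^p\le ps\log\big(e(1+2d/s)\big)+ps\log(1+k/d)=O\big(d\log(2+k/d)\big).
\]
By \eqref{eq:param}, such a count implies
\begin{equation}\label{eq:auction}
m_H(\epsilon,\delta)=O\Big(\frac{ps\log(ep)+\log(1/\delta)}{\epsilon^2}\Big).
\end{equation}

\paragraph{One item, a posted price or an anonymous reserve.}
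The price or reserve can be raised to the highest bid of some sampled profile, or to $\infty$. Hence $\gr(2k)\le2k+1$, and $m_H(\epsilon,\delta)=O(\log(e/\delta)/\epsilon^2)$ for any number of bidders.

\paragraph{One item, second price with bidder-specific reserves.}
Each bidder's reserve is one of her sampled values, or $\infty$. Hence $\gr(2k)\le(2k+1)^n$, and $m_H(\epsilon,\delta)=O((n\log(en)+\log(1/\delta))/\epsilon^2)$.

\paragraph{One item, $s$-level auctions.}
In this class \cite{MR15}, each bidder has $s$ nondecreasing thresholds, and her level is the number of them that her bid meets. The bidder with the highest positive level wins, with ties resolved in a fixed order. She pays the lowest threshold at which she would still win. Raising each threshold to the next sampled value of its bidder preserves all levels on the sample. A bidder's thresholds then form a multiset of size $s$ from at most $2k+1$ values. Hence $\gr(2k)\le\binom{2k+s}s^n$, and
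\[
m_H(\epsilon,\delta)=O\Big(\frac{ns\log(en)+\log(1/\delta)}{\epsilon^2}\Big).
\]

\paragraph{Several items, additive bidders, bundle or item reserves.}
Suppose that $g$ items are sold by second price auctions with bidder-specific reserves. Selling them as one bundle gives $\gr(2k)\le(2k+1)^n$, and selling them separately gives $\gr(2k)\le(2k+1)^{ng}$. For the better of the two formats, the count is at most the sum of these. So \eqref{eq:auction} holds with $s=1$ and with $p=n$, $p=ng$ and $p=n(g+1)$, respectively.

\paragraph{Comparison with \cite{Syr17} and with pseudo-dimension bounds.}
For a count of $(2k+1)^p$, solving \eqref{eq:old} for $m$ gives order $p\log(p/\epsilon)/\epsilon^2$. The bound \eqref{eq:auction} removes the logarithmic dependence on $\epsilon$. For the reserve-price classes above, the same order can also be reached by combining pseudo-dimension estimates, as in \cite{MR15,MR16}, with chaining. There our contribution is that counting ERM outputs suffices. For $s$-level auctions, the pseudo-dimension estimate of \cite{MR15} is $O(ns\log(ns))$, whereas our bound is linear in $s$. All our guarantees are relative to the best auction in the class. Competing with the optimal auction for independent bidders is the problem posed in \cite{CR14}. It was settled up to logarithmic factors in \cite{GHZ19}, and we do not improve those bounds.

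\end{document}
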